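\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Hs}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\Cut}{\mathrm{Cut}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Short minimizing geodesics in contact sub-Riemannian manifolds\\ and a universal model for the cut locus}
\author{Claude}
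\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the cut locus near a generic starting point for generic contact sub-Riemannian manifolds of every dimension $2n+1$. Each of its two halves is diffeomorphic, away from the starting point, to the Maxwell set of one explicit family of functions on the disc, which depends only on $n$. Nearby points are reached by at most $n+1$ minimizing geodesics, and this number is attained. We also list the singularities of the distance and the exponents in the small time asymptotics of the heat kernel. Up to dimension $7$ all minimizing geodesics to nearby points have corank at most one, while corank two occurs from dimension $9$ on.
\end{abstract}

\section{Introduction}

Consider a contact distribution $\Delta$ on a smooth manifold $M$ of dimension $2n+1$, $n\geq1$, and a smooth metric $g$ on $\Delta$. Minimizing the length of curves tangent to $\Delta$ defines the sub-Riemannian distance $d$. Given $q_0\in M$, the \emph{cut locus} $\Cut(q_0)$ is the set of points where geodesics from $q_0$ cease to be minimizing. Since there are no nonconstant abnormal extremals, a point $q\ne q_0$ near $q_0$ belongs to it exactly when $q$ is reached by several minimizing geodesics or by a conjugate one \cite{ABB}. In contrast with the Riemannian case, the cut locus accumulates at $q_0$. It carries the singularities of all small spheres.

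In dimension $3$, its generic shape was found in 1996 by Agrachev \cite{A96} and by El-Alaoui, Gauthier and Kupka \cite{EGK}. At a generic point it consists of two triangular sheets with vertex $q_0$, bounded by cuspidal edges of the caustic. This picture was refined in \cite{ACGZ,BGR} and applied to the heat kernel in \cite{BBCN}. The quasi-contact case in dimension $4$ is studied in \cite{Charlot}.

In higher dimension, the cut locus is explicit for contact Carnot groups \cite{ABB12,BBN16,LR}. For general contact structures, there is a normal form for the metric \cite{AG}, and small balls are known to be topological balls \cite{Bar,RR}. The work closest to ours is that of Sacchelli \cite{S}. It gives expansions of the conjugate time in every dimension, shows that two conjugate times may merge, and studies the singularities of the first conjugate locus in dimension $5$. These results concern local optimality, and do not say which geodesics are minimizing. To our knowledge, the generic cut locus near $q_0$ has not been described for any $n\geq2$. We describe it here for all $n$.

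\subsection{A model for the cut locus}

\paragraph{Invariants of the nilpotent approximation}
By the Darboux theorem and linear algebra, there are coordinates $(x,z)\in\C^n\times\R$ centered at $q_0$ in which
\begin{equation}\label{E:chart}
\Delta=\ker\Big(\diff z-2\pi\sum_{j=1}^n b_j\Im(\bar x_j\diff x_j)\Big),\qquad g(q_0)=|\diff x|^2,\qquad 1=b_1\geq b_2\geq\dots\geq b_n>0 .
\end{equation}
We call such a chart \emph{adapted}. The numbers $b_j$ are invariants of the structure at $q_0$, and the constant metric $|\diff x|^2$ is the nilpotent approximation. Near $q_0$, the cut locus is the union of two halves $\Cut^\pm=\Cut(q_0)\cap\{\pm z>0\}$.

Our results hold at \emph{nondegenerate} points. This means that $b_2<1$ (if $n\geq 2$) and that the $(n+1)$-jet of $g$ satisfies the open conditions of Definition~\ref{D:nondeg}.

\begin{theorem}\label{T:generic}
Let $\Delta$ be a contact distribution on $M$. For every $g$ in a residual set of metrics on $\Delta$, in the Whitney $C^\infty$ topology, all points outside a closed set $\mathfrak S\subset M$ are nondegenerate, where $\mathfrak S$ is contained in a countable union of hypersurfaces.
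\end{theorem}

\paragraph{Types of geodesics}
A minimizing geodesic $\gamma:[0,1]\to M$ is a minimum point of the energy $\int_0^1 g(\dot\gamma,\dot\gamma)\diff t$ among horizontal curves with the same endpoints. By the splitting lemma, the energy near $\gamma$ is the sum of a constant, a nondegenerate quadratic form, and a germ in finitely many variables with zero Hessian. This germ is unique up to a change of variables \cite{AGV}. We call it the \emph{type} of $\gamma$, and use the same word for critical points of other functions. The type is $A_{2k-1}$ if the germ is $y^{2k}$, and $A_1$ means that $\gamma$ is not conjugate. The type is \emph{quartic} if the germ is a positive definite quartic form in two variables plus terms of higher order.

\paragraph{The model}
For small $q=(c_1,\dots,c_n,\rho)\in\C^n\times\R$, $q\neq0$, define a function of $w\in\C$ by
\begin{equation}\label{E:model}
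F_n(w;q)=\frac{(|w|^2-\rho)^2}{|c|^2+\rho^2}+\Re\big(c_1w+c_2w^2+\dots+c_nw^n+\rho\,w^{n+1}\big).
\end{equation}
Let $\mathcal D_n(q)$ be its minimum on the disc $|w|\leq1$. The \emph{Maxwell set} $\K_n$ consists of the $q$ for which this minimum is attained at several points or at a degenerate one.

\begin{theorem}[Universal model]\label{T:model}
Let $q_0$ be a nondegenerate point. For each sign there is a germ of homeomorphism $\Psi:(\C^n\times\R,0)\to(M,q_0)$, which is a $C^\infty$ diffeomorphism outside the origin, such that
\[
\Psi(\K_n)=\Cut^\pm .
\]
The function $d^2(q_0,\Psi(\cdot))-\mathcal D_n$ is smooth near each point of $\K_n$. For $q\in\K_n$, the minimizing geodesics from $q_0$ to $\Psi(q)$ are in type-preserving bijection with the minimum points of $F_n(\cdot\,;q)$.
\end{theorem}

Thus the shape of the half cut loci depends neither on the $b_j$ nor on any other invariant of $g$. As $\K_n$ is semialgebraic, they are triangulable, with finitely many strata near $q_0$, although $g$ is only smooth. For $n=1$, the set $\K_1$ is a triangular sheet close to $\{c_1\in\R,\ |c_1|\le4\rho^{3/2}\}$, as in \cite{A96,EGK}. For comparison, the stability theorems for generic Riemannian cut loci give diffeomorphisms up to dimension $6$ \cite{Bu} and homeomorphisms beyond \cite{Wall}.

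\subsection{Singularities of the distance and the heat kernel}

\begin{theorem}[Singularities]\label{T:sing}
Let $q_0$ be a nondegenerate point. There are a punctured neighborhood $N$ of $q_0$ and a set $\Sigma\subset N$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each $q_*\in N\setminus\Sigma$ is reached by finitely many minimizing geodesics. Their types are $A_{2k_1-1},\dots,A_{2k_m-1}$, with
\begin{equation}\label{E:bound}
k_1+\dots+k_m\leq n+1 .
\end{equation}
There are coordinates centered at $q_*$, some of which we denote by $a_{il}$, in which
\begin{equation}\label{E:localform}
d^2(q_0,q)=d^2(q_0,q_*)+\min_{1\leq i\leq m}\ \min_{y\in\R}\Big(y^{2k_i}+\sum_{l=0}^{2k_i-2}a_{il}\,y^l\Big).
\end{equation}
\item Every list $(k_1,\dots,k_m)$ satisfying \eqref{E:bound} occurs. It does so on a submanifold of codimension $2\sum k_i-m-1$ that accumulates at $q_0$.
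\item If $n\leq3$, then $\Sigma$ is empty. If $n\geq4$, it is a submanifold of codimension $7$ that accumulates at $q_0$. Each of its points is reached by a unique minimizing geodesic, of quartic type.
\end{enumerate}
\end{theorem}

Formula \eqref{E:localform} gives the germs of all small balls and spheres outside $\Sigma$. The cut locus has dimension $2n$, one more than in the nilpotent approximation. The largest number of minimizing geodesics is $n+1$, half of the number $\dim M+1$ allowed for generic Riemannian metrics. In dimension $5$, the strata of the cut locus are $(1,1)$ in codimension $1$, then $(1,1,1)$ and $(2)$ in codimension $2$, then $(2,1)$ in codimension $3$, and finally curves of type $(3)$. In particular, the singularity $A_5$, which appears in the list of \cite{S} for the caustic, occurs along minimizing geodesics.

Heat kernel asymptotics were one of the original reasons for studying the cut locus \cite{BBCN}. Let $M$ be complete, with a smooth volume, and let $p_t$ be the heat kernel of the sub-Laplacian $\operatorname{div}\circ\nabla$.

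\begin{theorem}[Heat kernel]\label{T:heat}
Let $q_0$ be a nondegenerate point. For every $q\in N$ there is $C(q)>0$ such that
\[
p_t(q_0,q)\sim C(q)\,t^{-\nu(q)}\,\e^{-d^2(q_0,q)/4t}\qquad\text{as }t\to0 .
\]
In every punctured neighborhood of $q_0$ contained in $N$, the values taken by $\nu$ are exactly
\[
n+1-\frac1{2k}\quad(1\leq k\leq n+1),\qquad\text{together with } n+1 \text{ if } n\geq4 .
\]
\end{theorem}

For $n=1$ these are the exponents $3/2$ and $7/4$ of \cite{BBCN}. In dimension $5$ they are $5/2$, $11/4$ and $17/6$.

We do not treat degenerate points. Among them are the points where $b_1=b_2$, hence all points of CR manifolds of dimension at least $5$ with the Levi metric. We also do not claim that $\Psi$ is differentiable at the origin.

\subsection{Content}

In Section~\ref{S:red} we reduce the energy to a family of functions of three variables. We use Fourier series of the control, as is classical in the nilpotent case (see \cite{AGL}). At a cut point of the nilpotent approximation the minimizing geodesics form a circle, and the perturbation induces a function on this circle. The key fact is a cancellation (Lemma~\ref{L:pure}). It leads in Section~\ref{S:nf} to a normal form in which the $k$-th Fourier mode of this function is governed by a function $c_k$ of the endpoint that vanishes at $q_0$. In dimension $2n+1$ the first $n$ modes can be prescribed freely and the next one survives. A nonnegative trigonometric polynomial of degree $n+1$ has at most $n+1$ zeros, which explains \eqref{E:bound}.

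The circle collapses along the boundary of the nilpotent cut locus, where the two conjugate times of \cite{S} merge. Section~\ref{S:pert} controls all scales at once. Following the strategy of \cite{S}, we use blowups on three domains, although the domains are different. Section~\ref{S:stab} concludes with the homotopy method of singularity theory \cite{AGV,GG}. Three computations are left to the appendix.

\section{Minimizing geodesics}\label{S:red}

We work in an adapted chart, with $b_2<1$ if $n\geq2$. The substitution $(x,z)\mapsto(\bar x,-z)$ gives another adapted chart, called \emph{opposite}, and exchanges the two halves of the cut locus. It is therefore enough to study $\Cut^+$.

\subsection{The energy in perturbed form}

A horizontal curve starting at $q_0$ is determined by its control $u=\dot x\in L^2([0,1];\C^n)$. Write $u_j=\sum_m u_{j,m}\e^{2\pi imt}$. The endpoint of the curve is $(X,A(u))$, where $X_j=u_{j,0}$ and
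\[
A(u)=\sum_{j=1}^n b_j\sum_{m\neq0}\frac{|u_{j,m}|^2-2\Re(\bar X_ju_{j,m})}{m}.
\]
The energy $E(u)=\int_0^1g(x(t),z(t))(u,u)\diff t$ is smooth near $0$, and $E(u)=\|u\|^2+O(\|u\|^3)$.

For fixed $X$, the function $A$ has no critical point other than $u=0$. So a minimizer with endpoint $(X,Z)\neq0$ has a unique multiplier $h\in\R$ such that $(u,h)$ is a critical point of the Lagrangian $E-h(A-Z)$, with $X$ fixed. The type of the minimizer is the type of this critical point. Indeed, if $\alpha=A-Z$ is taken as a coordinate, the Lagrangian reads $E|_{\alpha=0}+\alpha h'$, where $h'$ is a coordinate replacing $h$.

\subsection{The nilpotent case}

For the constant metric we have
\begin{equation}\label{E:flat}
\|u\|^2-hA(u)=|X|^2+\sum_{j=1}^n\sum_{m\neq0}\Big[\Big(1-\frac{hb_j}m\Big)|u_{j,m}|^2+\frac{2hb_j}m\Re(\bar X_ju_{j,m})\Big].
\end{equation}
If $|h|<1$ and $X$ is fixed, this is strictly convex. Its minimum is $\sum_j\chi(hb_j)|X_j|^2$, where
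\[
\chi(\theta)=\pi\theta\cot\pi\theta=1-\sum_{m\geq1}\frac{2\theta^2}{m^2-\theta^2},
\]
and the minimum point satisfies $A=-\sum_jb_j\chi'(hb_j)|X_j|^2$. The function $\chi$ is even, $\chi''<0$ on $(-1,1)$, and $\chi'(\theta)\to-\infty$ as $\theta\to1$. Set
\[
Z_*(X)=-\sum_{j\geq2}b_j\chi'(b_j)|X_j|^2,\qquad \widehat C^\pm=\{X_1=0,\ \pm Z\geq Z_*(X)\}\setminus\{0\}.
\]
A nonzero point outside $\widehat C^+\cup\widehat C^-$ is thus reached with a multiplier $|h|<1$, by a unique and nondegenerate minimizer. If $X_1=0$ and $h=1$, then \eqref{E:flat} is still convex, the coefficient $u_{1,1}$ is free, and the minimum points satisfy $A=Z_*(X)+|u_{1,1}|^2$. Hence every minimizer ending in $\widehat C^+$ has multiplier $1$.

\begin{lemma}\label{L:loc}
Let $q^{(j)}=(\eps_jX^{(j)},\eps_j^2Z^{(j)})$, with $\eps_j\to0^+$ and $(X^{(j)},Z^{(j)})\to\hat q\neq0$. If $\hat q\notin\widehat C^+\cup\widehat C^-$, then $q^{(j)}\notin\Cut(q_0)$ for large $j$. If $\hat q\in\widehat C^+$, the minimizers ending at $q^{(j)}$ have controls tending to $0$ and multipliers tending to $1$.
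\end{lemma}

\begin{proof}
Divide the controls by $\eps_j$. They become minimizers, with the same multipliers, for the metrics $g(\eps_jx,\eps_j^2z)$, which converge smoothly to $|\diff x|^2$. Their squared norms converge to the squared nilpotent distance of $\hat q$. The endpoint is weakly continuous, so a subsequence converges weakly, hence strongly, to a nilpotent minimizer ending at $\hat q$. The multipliers converge because this limit is not a critical point of $A$ for fixed $X$. This proves the second assertion. In the first case, the limit is unique and is a nondegenerate critical point of the Lagrangian, and we apply the implicit function theorem.
\end{proof}

We call $\hat q$ a \emph{dilated limit} of the sequence $q^{(j)}$. Since $Z\ne0$ on $\widehat C^\pm$, we have $\Cut(q_0)=\Cut^+\cup\Cut^-$ near $q_0$, and the dilated limits of $\Cut^+$ lie in $\widehat C^+$.

\subsection{Reduction to three variables}

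Let $\Hs$ be the space of controls with $X=0$ and $u_{1,1}=0$, and put $w=u_{1,1}-X_1\in\C$. For $h$ near $1$, the form \eqref{E:flat} is positive definite on $\Hs$. By the implicit function theorem, for small $(w,X)$ there is a unique small control $u(w,X,h)$ with these values of $w$ and $X$ at which $\diff(E-hA)$ vanishes on $\Hs$. Let $S(w,X,h)$ be the value of $E-hA$ at this control. From \eqref{E:flat},
\begin{equation}\label{E:S}
S(w,X,h)=(1-h)|w|^2+2\Re(\bar X_1w)+\sum_{j=1}^n\psi_j(h)|X_j|^2+O(|w|^3+|X|^3),
\end{equation}
where $\psi_1$ is smooth and $\psi_j(h)=\chi(hb_j)$ for $j\geq2$.

The critical points of $(w,h)\mapsto S(w,X,h)+hZ$ near $(0,1)$ correspond, with their types, to those of the Lagrangian near $(0,1)$. Each gives a horizontal curve ending at $(X,Z)$, whose energy is the critical value.

\begin{lemma}\label{L:pure}
There is a smooth function $\tau(w,h)=1-h+O(|w|)$ such that $S(w,0,h)=|w|^2\,\tau(w,h)$.
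\end{lemma}

\begin{proof}
Fix $h$. We show that the Taylor series of $S(\cdot\,,0,h)$ in $(w,\bar w)$ contains no monomial $w^k$. As $S$ is real, it then contains no $\bar w^k$ either. Taylor's formula with arbitrarily high order remainder then shows that $S(w,0,h)/|w|^2$ is smooth in $(w,h)$, and \eqref{E:S} gives its value at $w=0$.

View controls as $\R^{2n}$-valued and complexify. Let $P_+$ and $P_-$ be the subspaces of $L^2([0,1];\R^{2n}\otimes\C)$ of functions with only positive, respectively negative, frequencies. Every homogeneous Taylor term of $E-hA$ vanishes on $P_+$. To see this, let $u\in P_+$ be a trigonometric polynomial. Then $x(t)$ has only nonnegative frequencies. Hence $\dot z$, which is bilinear in $(x,u)$, has only positive frequencies. So $A(u)=0$ and $z(t)$ has only nonnegative frequencies. Every product $x^\alpha z^\beta u_iu_l$ then has only positive frequencies, and its integral is zero. By density and polarization, all the multilinear forms in the Taylor series of $E-hA$ vanish on $P_+$. The same holds on $P_-$.

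Let $U_k$ be the coefficient of $w^k\bar w^0$ in the Taylor series of $u(w,0,h)$. To first order, $u=(w\e^{2\pi it},0,\dots,0)$, so $U_1\in P_+$. For $k\geq2$, the coefficient $U_k$ lies in $\Hs\otimes\C=\Hs_+\oplus\Hs_-$, where $\Hs_\pm=(\Hs\otimes\C)\cap P_\pm$. Let $B$ be the Hessian of $E-hA$ at $0$, and assume $U_1,\dots,U_{k-1}\in P_+$. The coefficient of $w^k$ in the equation defining $u$ expresses $B(U_k,v)$, for $v\in\Hs\otimes\C$, by multilinear forms in $U_1,\dots,U_{k-1},v$. So $B(U_k,v)=0$ for $v\in\Hs_+$. Since $B$ vanishes on $\Hs_+\times\Hs_+$ and on $\Hs_-\times\Hs_-$, the $\Hs_-$ component of $U_k$ is $B$-orthogonal to all of $\Hs\otimes\C$. It is zero because $B$ is nondegenerate there. Thus all $U_k$ lie in $P_+$.

The part of the Taylor series of $S(\cdot\,,0,h)$ that does not involve $\bar w$ is obtained by substituting $\sum U_kw^k$ in that of $E-hA$. It therefore vanishes.
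\end{proof}

\section{Normal form of the reduced energy}\label{S:nf}

\subsection{Invariants}

Take $(w,\tau)$ as coordinates in place of $(w,h)$, and set, for $q=(X,Z)$,
\[
\mathcal G(w,\tau;q)=S(w,X,h(w,\tau))+h(w,\tau)Z .
\]
Then $\mathcal G(w,\tau;q_0)=\tau|w|^2$. For $k\geq1$, let $L_k\in T^*_{q_0}M\otimes\C$ be twice the coefficient of $w^k\bar w^0$ in the Taylor series of $w\mapsto\diff_q\mathcal G(w,0;q_0)$. By \eqref{E:S}, $L_1=2\diff\bar X_1$ on $\Delta_{q_0}$. Put $\Lambda=L_1\wedge\bar L_1\wedge\dots\wedge L_n\wedge\bar L_n$.

\begin{definition}\label{D:nondeg}
The point $q_0$ is \emph{nondegenerate} if $b_2<1$ (when $n\ge2$) and if, in some adapted chart and in the opposite one,
\begin{equation}\label{E:nondeg}
\Lambda\wedge\diff Z\neq0\qquad\text{and}\qquad\Lambda\wedge L_{n+1}\neq0 .
\end{equation}
\end{definition}

In other words, the common kernel of $L_1,\dots,L_n$ is a line transverse to $\Delta$, and $L_{n+1}$ does not vanish on it.

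The forms $L_1,\dots,L_{n+1}$ are determined by the terms of degree at most $n+3$ of $S$ in $(w,X)$, and their $h$-derivatives at $h=1$. These are computed recursively by inverting $B$ on $\Hs$. Hence the $L_k$ are polynomial in the derivatives of $g$ at $q_0$ of orders $1$ to $n+1$, with bounded degree and with coefficients smooth in the $b_j$.

\begin{proof}[Proof of Theorem~\ref{T:generic}]
Cover $M$ by countably many Darboux charts. In each of them, Heisenberg translations followed by linear maps give an adapted chart at every point. Where the $b_j$ are distinct, the linear map can be chosen locally as a smooth function of the value of $g$ at the point. In particular, the nondegenerate points with distinct $b_j$ form an open set. Let $\mathfrak S$ be its complement.

In the bundle of $(n+1)$-jets of metrics, the jets for which two $b_j$ coincide lie in the zero set of a nonzero polynomial, hence in finitely many hypersurfaces over each chart. Near any other value of $g$, the conditions \eqref{E:nondeg} in the two charts read $\Theta\neq0$. Here $\Theta$ is a smooth real function that is polynomial, of bounded degree, in the derivatives of positive order. By Lemma~\ref{L:example}, this polynomial is nonzero for every such value of $g$. So each zero of $\Theta$ lies on one of the hypersurfaces $\{\partial^\alpha\Theta=0,\ \diff\partial^\alpha\Theta\neq0\}$, where $\partial^\alpha$ acts on the polynomial variables. By Thom's theorem \cite{GG}, the jet of a metric in a residual set is transverse to all these hypersurfaces. Their preimages are hypersurfaces of $M$ that cover $\mathfrak S$.
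\end{proof}

\subsection{Admissible families}

For $q=(c,\rho)\in\C^n\times\R$, set
\[
s=|q|=(|c|^2+\rho^2)^{1/2},\qquad\eps=(|c|^2+|\rho|)^{1/2},\qquad
\Omega_\delta=\{0<s<\delta,\ |c_1|<\delta\eps,\ \rho>-\delta\eps^2\}.
\]
We write $(q)$ and $(w)$ for the ideals of smooth functions that vanish at $q=0$ and at $w=0$.

\begin{definition}\label{D:adm}
An \emph{admissible family} is a smooth germ at the origin of the form
\[
G(w,\tau;q)=\tau(|w|^2-\rho)-\tau^2\sigma(\tau,q)+\Re\Big(\sum_{k=1}^nc_kw^k+\kappa(q)w^{n+1}\Big)+R(w,\tau,q),
\]
where
\begin{enumerate}[label=(\roman*)]
\item $\sigma\in(q)^2$, and the quadratic part of $\sigma(0,\cdot)$ is positive definite on $\{c_1=0,\ \rho=0\}$;
\item $\kappa$ is complex valued, $\kappa(0)=0$, and $\partial_\rho\kappa(0)$ is real and positive;
\item $R\in(q)\cdot\big((w)^{n+2}+\tau^2(w)\big)$.
\end{enumerate}
\end{definition}

Admissible families form a convex set. The \emph{model family} has $\sigma=s^2/4$, $\kappa=\rho$ and $R=0$. Its maximum over $\tau$ is $F_n$.

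Let $U$ be a small closed ball centered at the origin of $\C\times\R$. We denote by $D(q)$ the least critical value of $G(\cdot\,;q)$ in $U$. The critical points in $U$ with this value are the \emph{optimal points}. The parameter $q$ is \emph{regular} if there is exactly one optimal point and it is nondegenerate, and \emph{singular} otherwise.

\begin{proposition}\label{P:nf}
Let $q_0$ be nondegenerate. There are coordinates $q=(c,\rho)$ centered at $q_0$, an admissible family $G$, and a smooth function
\begin{equation}\label{E:E0}
E_0(q)=\rho+Q(c)+O(\eps^3),\qquad Q\text{ a quadratic form, positive definite on }\{c_1=0\},
\end{equation}
with the following property. Let $U$ be small enough and $\delta$ small enough with respect to $U$. For $q\in\Omega_\delta$ we have $d^2(q_0,q)=E_0(q)+D(q)$, and the minimizing geodesics ending at $q$ correspond, with their types, to the optimal points. Near $q_0$, the set $\Cut^+$ is the set of singular parameters in $\Omega_\delta$.
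\end{proposition}

\begin{proof}
Let $\mathcal V$ be the space of real polynomials spanned by the monomials $w^k\bar w^l\tau^j$ with $1\leq k+l\leq n+1$ and $j\leq1$. Let $\Pi$ be the Taylor projection onto $\mathcal V$. We look for a map $\varphi(w,\tau)=(w+\xi,\tau+\zeta)$ and numbers $c_1,\dots,c_{n+1}\in\C$ such that
\[
\Pi\big(\mathcal G(\varphi(\cdot);q)\big)=\tau|w|^2+\Re\sum_{k=1}^{n+1}c_kw^k .
\]
Here $\xi$ is a complex polynomial of degree at most $n$ in $(w,\bar w)$, and $\zeta$ is a real one of degree at most $n-1$. At $q=q_0$ this equation has the zero solution. Its linearization in the unknowns is
\[
(\xi,\zeta,c)\longmapsto\zeta|w|^2+2\tau\Re(\bar w\xi)-\Re\sum c_kw^k,
\]
which is onto $\mathcal V$. So there is a solution that depends smoothly on $q$ and vanishes at $q_0$.

Differentiate the equation at $q_0$. The coefficient of $w^k$ gives $\diff c_k=L_k$. The coefficient of $\tau w$ shows, by \eqref{E:S}, that $\xi(0)=O(|X|^2+|Z|)$. Define $E_0$, $\rho$ and $\sigma$ by
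\[
\mathcal G(\varphi(0,\tau);q)=E_0(q)-\rho(q)\tau-\tau^2\sigma(\tau,q),
\]
and put $G=\mathcal G\circ\varphi-E_0$ and $\kappa=c_{n+1}$. By Taylor's formula, $G$ has the form of Definition~\ref{D:adm}, with a remainder satisfying (iii).

Give $X$ weight $1$ and $Z$ weight $2$. By \eqref{E:S} and the estimate on $\xi(0)$,
\[
\mathcal G(\varphi(0,\tau);q)=(1-\tau)Z+\sum_j\psi_j(1-\tau)|X_j|^2+(\text{weight}\geq3).
\]
Hence $\sigma\in(q)^2$ and, up to terms of weight at least $3$,
\[
\rho=Z+\sum\psi_j'(1)|X_j|^2,\qquad E_0-\rho=\sum\big(\psi_j(1)-\psi_j'(1)\big)|X_j|^2,\qquad\sigma(0,q)=-\tfrac12\sum\psi_j''(1)|X_j|^2 .
\]
For $j\geq2$ we have $\psi_j''<0$, and $\psi_j(1)-\psi_j'(1)\geq\psi_j(0)=1$ by concavity. By \eqref{E:nondeg}, the functions $(c_1,\dots,c_n,\rho)$ are coordinates and $\partial_\rho\kappa(0)\neq0$. A rotation of $w$ makes this number positive. Since $\diff c_1=2\diff\bar X_1$ on $\Delta_{q_0}$ before the rotation, (i), (ii) and \eqref{E:E0} follow.

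The same formulas show that $\widehat C^+$ corresponds, to leading weight, to $\{c_1=0,\ \rho\geq0\}$. More precisely, a sequence tending to $q_0$ has all its dilated limits in $\widehat C^+$ if and only if it eventually enters every $\Omega_\delta$. Now apply Lemma~\ref{L:loc}. Near $q_0$, we get $\Cut^+\subset\Omega_\delta$. For small $\delta$, we get $\Omega_\delta\subset\{z>0\}$, and every minimizer ending at $q\in\Omega_\delta$ gives a critical point of $G(\cdot\,;q)$ in $U$. Conversely, every such critical point gives a horizontal curve ending at $q$, with energy $E_0+G$. So the minimizers are exactly the optimal points.
\end{proof}

\section{Perturbations of the optimal points}\label{S:pert}

\subsection{Statement}

Let $G_0,G_1$ be admissible and let $G=G_t=(1-t)G_0+tG_1$ for $t\in[0,1]$. The \emph{local algebra} at a critical point is the quotient of the germs of functions of $(w,\tau)$ by the ideal generated by the partial derivatives of $G$ in $(w,\tau)$. Let $\A=\A(t,q)$ be the direct sum of the local algebras at the optimal points. A function of $(w,\tau)$ defines an element of $\A$. For a vector $V$ in the parameter space, $VG$ is the derivative of $G$ along $V$. Let
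\[
\Sigma^+=\{q\neq0:\ \rho=c_1=c_2=c_3=0\}\ \text{ if }n\geq4,\qquad\Sigma^+=\emptyset\ \text{ if }n\leq3 .
\]

\begin{proposition}\label{P:key}
For every small enough $U$ there are $\delta,C>0$ such that the following holds for all $t\in[0,1]$ and $q\in\Omega_\delta$.
\begin{enumerate}[label=(\alph*)]
\item Optimal points exist, are finite in number, and lie in the interior of $U$.
\item If $q\notin\Sigma^+$, their types are $A_{2k_i-1}$ with $\sum k_i\leq n+1$. If $q\in\Sigma^+$, the origin is the only optimal point, and its type is quartic.
\item If $q$ is singular, then $|c_1|\leq C\eps^2$ and $\rho\geq-C\eps^{5/2}$.
\item The function $1$ and the functions $VG$ span $\A$. There is a vector $V$ with $|V|\leq Cs$ such that $\partial_tG+VG$ is a multiple of $1$ in $\A$.
\item If $q\notin\Sigma^+$ and $E_0$ is a fixed smooth function satisfying \eqref{E:E0}, the functions $V(G+E_0)$ span $\A$. (Here $\delta$ depends on $E_0$.)
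\end{enumerate}
\end{proposition}

The rest of this section proves the proposition. The symbol $\lesssim$ denotes an inequality up to a constant independent of $t$ and $q$.

\subsection{Scales}

Put $c_{n+1}=\kappa(q)$, and $c_3=0$ if $n=1$. Let $p(w)=\sum_{k=1}^{n+1}c_kw^k$ and $\rho_-=\max(-\rho,0)$. Define
\[
r=\max\big\{|\rho|^{1/2},\ (s^2|c_1|)^{1/3},\ s|c_2|^{1/2},\ s^2|c_3|\big\},\qquad
a=\max\big\{|c_1|r,\dots,|c_{n+1}|r^{n+1},\ \rho_-^2/s^2\big\}.
\]
For $q\ne0$, we have $r=0$ exactly on $\Sigma^+$. When $r>0$, set
\[
\tau_*=\frac a{r^2},\qquad\vartheta=\frac{as^2}{r^4}=\frac{\tau_*s^2}{r^2}.
\]
On $\Sigma^+$, set $\tau_*=0$. The numbers $r$, $\tau_*$ and $a$ will be the sizes of $w$, $\tau$ and $G$ at the optimal points.

\begin{lemma}\label{L:scales}
For small $\delta$ and $q\in\Omega_\delta$:
\begin{enumerate}[label=(\arabic*)]
\item $r\lesssim\eps$ and $sr^{n+1}\lesssim a$;
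\item when $r>0$, we have $\vartheta\leq1$, and $\rho=r^2$ if $\vartheta<1$;
\item $\tau_*\lesssim\delta^{2/3}$;
\item if $r\leq s$, then $n\geq2$ and $\sigma(\tau,q)\gtrsim s^2$ for small $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $|c_k|\lesssim s\lesssim\eps$, and $\max_{k\leq n+1}|c_k|\gtrsim s$ by Definition~\ref{D:adm}(ii).

(2) Each term in $a$ is at most $r^4/s^2$. For $|c_k|r^k$ with $k\geq4$ this is because $s$ is small. For the others it is the definition of $r$, and one of them equals $r^4/s^2$ unless $r^2=\rho$.

(3) The terms $|c_k|r^{k-2}$, $k\geq2$, are $O(\delta)$. From $\rho_-\le\delta(s^2+\rho_-)$ we get $\rho_-^2/(s^2r^2)\leq\rho_-/s^2\leq2\delta$. Finally, $|c_1|<\delta(s+r)$. If $s\leq r$, this gives $|c_1|/r\leq2\delta$. Otherwise $|c_1|/r\leq(|c_1|/s)^{2/3}\leq(2\delta)^{2/3}$.

(4) Here $|\rho|\leq s^2$ and $|c_1|\leq2\delta s$. So $q$ is at distance $O(\delta s)$ from $\{c_1=0,\ \rho=0\}$, which forces $n\geq2$. We conclude by Definition~\ref{D:adm}(i).
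\end{proof}

\begin{lemma}\label{L:apriori}
Let $U$ and $\delta$ be small enough. For every $K_1>0$ there is $K$ such that, for $q\in\Omega_\delta$, every critical point in $U$ with $G\leq K_1a$ satisfies $|w|\leq Kr$ and $|\tau|\leq K\tau_*$. For the model family, this holds for all critical points with $|w|\leq1$.
\end{lemma}

\begin{proof}
Put $\mu=s|\tau|^{1/2}$. In this proof, $o(1)$ denotes a quantity that is small with $U$ and $\delta$. A critical point satisfies
\begin{align}
|w|^2-\rho&=2\tau\sigma+\tau^2\sigma_\tau-R_\tau,& |R_\tau|&\lesssim s|w|^{n+2}+s|w||\tau|=o(1)(|w|^2+\mu^2),\label{E:crit1}\\
2\tau w&=-\overline{p'(w)}-2R_{\bar w},& |R_{\bar w}|&\lesssim s|w|^{n+1}+s\tau^2.\label{E:crit2}
\end{align}
By \eqref{E:crit1}, $|w|\lesssim r+\mu$. If $r=\mu=0$, the point is the origin. Otherwise we distinguish two cases, using a small constant $\gamma>0$ that is fixed before $U$ and $\delta$.

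Suppose $\mu<\gamma r$. Then $|w|\lesssim r$. If $\vartheta=1$, we have $|\tau|=\mu^2/s^2\leq\gamma^2\tau_*$. If $\vartheta<1$, then $\rho=r^2$, and \eqref{E:crit1} gives $|w|\geq r/2$. As $s\tau^2=o(1)r|\tau|$ and $sr^{n+1}\lesssim a$, equation \eqref{E:crit2} gives $r|\tau|\lesssim a/r$, that is, $|\tau|\lesssim\tau_*$.

Suppose $\mu\geq\gamma r$ and $\mu>0$. Then $|w|\lesssim\mu$ and $r\leq s$, so Lemma~\ref{L:scales}(4) applies. By \eqref{E:crit1}, the critical value is
\[
G=\tau^2(\sigma+\tau\sigma_\tau)+\Re p(w)+R-\tau R_\tau .
\]
The first term is $\gtrsim s^2\tau^2=\mu^4/s^2$. The last two terms, and the terms of degree at least $4$ in $p$, are $O(s\mu^4+s\mu\tau^2)=o(1)\mu^4/s^2$. If $r=0$, there are no other terms, so $G>0=K_1a$. If $r>0$, put $y=\mu/r\geq\gamma$. The terms of degree at most $3$ in $p$ are $O(ay^3)$, and therefore
\[
G\geq ay^3\big(\gamma'y/\vartheta-C'\big)
\]
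with constants $\gamma',C'>0$. If $G\leq K_1a$, then $y/\vartheta$ is bounded. Since $\vartheta\le 1$, so are $|w|/r\lesssim y$ and $|\tau|/\tau_*=y^2/\vartheta$.

For the model family, $R=0$ and $\sigma=s^2/4$. The smallness of $\tau$ is then not needed, and $|w|\leq1$ is enough to bound the terms of degree at least $4$ in $p$ by $O(s\mu^4)$.
\end{proof}

\subsection{Blowup}

Fix $U$ as in Lemma~\ref{L:apriori}. Arguing by contradiction, it is enough to take sequences $t_j\in[0,1]$ and $q_j\in\Omega_{\delta_j}$ with $\delta_j\to0$, and to prove (a)--(e) along a subsequence, with $C$ independent of $j$. We usually omit the index $j$. After extraction, the sequence lies in one of three domains:
\[
\text{(I) }\ r>0,\ \vartheta\to0;\qquad\text{(II) }\ r>0,\ \lim\vartheta>0;\qquad\text{(III) }\ r=0 .
\]

In the first two domains, substitute $w=rv$, $\tau=\tau_*\lambda$ and divide by $a$:
\[
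\widetilde G_j(v,\lambda)=\frac Ga=\lambda\Big(|v|^2-\frac\rho{r^2}\Big)-\lambda^2\frac{\vartheta\sigma}{s^2}+\Re\sum_{k=1}^{n+1}\frac{c_kr^k}av^k+\frac Ra .
\]
On compact sets, $R/a$ and its derivatives in $(v,\lambda)$ are $O(r+s\tau_*/r)=O(r+(\vartheta\tau_*)^{1/2})$, which tends to $0$. So a subsequence of $\widetilde G_j$ converges in $C^\infty_{\rm loc}$ to
\[
\Gamma(v,\lambda)=\lambda(|v|^2-\hat\rho)-\hat\sigma\lambda^2+\Re\hat p(v),
\]
where $\hat p$ is a polynomial with $\hat p(0)=0$. Let $\ell$ be its degree, with $\ell=0$ if $\hat p=0$. If $\ell\geq1$, then $a$ is comparable to $|c_\ell|r^\ell$, so
\begin{equation}\label{E:aell}
a\lesssim sr^\ell .
\end{equation}

\paragraph{First domain}
Here $\hat\rho=1$, $\hat\sigma=0$ and $1\leq\ell\leq n+1$. Write $v=\varrho\e^{i\theta}$. The equations $\partial_\lambda\Gamma=\partial_\varrho\Gamma=0$ have a unique solution for each $\theta$. It has $\varrho=1$ and is nondegenerate. Eliminating $(\varrho,\lambda)$ reduces $\Gamma$ to the trigonometric polynomial $f(\theta)=\Re\hat p(\e^{i\theta})$.

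\paragraph{Second domain}
Here $r/s=(\tau_*/\vartheta)^{1/2}\to0$. By Lemma~\ref{L:scales}(4), $n\geq2$ and $\hat\sigma>0$. We have $|c_k|r^k/a\lesssim s^3r^{k-4}$, which tends to $0$ for $k\geq4$. If $n=2$, then $|c_2|\gtrsim s$ and $r\gtrsim s^{3/2}$, so it also tends to $0$ for $k=3$. Hence $\ell\leq\min(3,n)$. If $\ell=0$, the definition of $a$ gives $\hat\rho<0$. Eliminating $\lambda$ reduces $\Gamma$ to
\[
f(v)=\frac{(|v|^2-\hat\rho)^2}{4\hat\sigma}+\Re\hat p(v).
\]

\begin{lemma}\label{L:limit}
In both domains, $f$ has finitely many minimum points, of types $A_{2k_i-1}$ with $\sum k_i\leq n+1$. If $\ell\leq1$, there is only one, and it is nondegenerate. If $\ell\geq2$, the direct sum of the local algebras of $\Gamma$ at these points is spanned by $1$, by $\Re v^k$ and $\Im v^k$ for $1\le k<\ell$, and, in the second domain, by $\lambda$ in addition.
\end{lemma}

\begin{proof}
In the first domain, $f-\min f$ has at most $2\ell$ zeros counted with multiplicity. So $\sum k_i\leq\ell\leq n+1$. An element of the direct sum is a collection of jets in $\theta$, of orders $2k_i-2$. This amounts to $\sum(2k_i-1)\leq2\ell-1$ conditions, which Hermite interpolation realizes by a trigonometric polynomial of degree less than $\ell$. The second domain is treated in Lemma~\ref{L:quartic}.
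\end{proof}

\subsection{Proof of Proposition~\ref{P:key} in the first two domains}

On any large compact set, the same eliminations reduce $\widetilde G_j$, for large $j$, to functions $f_j\to f$. The minimum points of $f_j$ give critical points of $G$ that tend to the origin and have values $O(a)$. By Lemma~\ref{L:apriori}, the optimal points then stay in a fixed compact set of the variables $(v,\lambda)$. So they are exactly the minimum points of $f_j$, and they accumulate only at minimum points of $f$.

Consider a minimum point of $f$ of type $A_{2k-1}$. Near it, eliminate all variables but one, $y$. The critical points of $\widetilde G_j$ then lie on curves parametrized by $y$, which converge smoothly. The restrictions $\phi_j$ of $\widetilde G_j$ to these curves converge to a function $\phi$ with $\phi^{(2k)}(0)>0$. By Rolle's theorem, near $0$ the function $\phi_j-\min f_j$ has at most $2k$ zeros and $\phi_j'$ has at most $2k-1$ zeros, counted with multiplicity. With Lemma~\ref{L:limit}, the first bound proves (a) and (b).

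If $\ell\leq1$, the parameter $q$ is regular for large $j$. If $\ell\geq2$, then \eqref{E:aell} gives $a\lesssim sr^2$. Hence $|c_1|\lesssim sr\lesssim\eps^2$ and $\rho_-\lesssim s^{3/2}r\lesssim\eps^{5/2}$. This proves (c).

For (d) and (e) we use the following claim. \emph{The function $1$ and the functions $VG$ span $\A$. Moreover, let $H_j(w,\tau)$ be functions such that $H_j(rv,\tau_*\lambda)/a$ is bounded in $C^\infty_{\rm loc}$. Then there are $V=(V_c,V_\rho)$ and $\beta\in\R$ such that}
\begin{equation}\label{E:claim}
H_j+VG=\beta\ \text{ in }\A,\qquad|V_c|\lesssim sr,\qquad V_\rho=o(s^2),\qquad|\beta|\lesssim a .
\end{equation}
For $\ell\leq1$ we have $\A=\R$, and we take $V=0$. Let $\ell\geq2$ and $1\le k<\ell$, so that $k\leq n$. In the variables $(v,\lambda)$, on compact sets and with all derivatives,
\[
r^{-k}\partial_{\Re c_k}G=\Re v^k+r^{-k}\,O\big(s\tau_*^2+r^{n+1}+r\tau_*^2\big).
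\]
The same holds for $\partial_{\Im c_k}$ with $-\Im v^k$. We have $\tau_*\lesssim sr^{\ell-2}$ by \eqref{E:aell}, and $\tau_*\leq r^2/s^2$. Hence $s\tau_*^2\lesssim r^\ell$ and $r\tau_*^2\lesssim s^2r^{\ell-1}$, and the error tends to $0$. In the second domain we also have
\[
\tau_*^{-1}\partial_\rho G=-\lambda+O\big(s\tau_*+s^2r^{n-1}+r\tau_*\big)\longrightarrow-\lambda .
\]
So these normalized derivatives, together with $1$, converge to the spanning family of Lemma~\ref{L:limit}.

Near each minimum point of $f$, complete the zeros of $\phi_j'$, listed with multiplicity, to a list of $2k_i-1$ nodes tending to $0$. A function vanishes in $\A$ if its restrictions to the curves have zero divided differences at these nodes. As $j\to\infty$, divided differences converge to Taylor coefficients of order at most $2k_i-2$. The linear map that sends a combination of the normalized derivatives and of $1$ to its divided differences therefore converges to a surjective map. For large $j$ it is surjective, with a bounded right inverse. Thus $H_j/a$ equals in $\A$ such a combination, with bounded coefficients. Undoing the normalization gives $|V_{c_k}|\lesssim a/r^k\lesssim sr$. It gives $V_\rho=0$ in the first domain, and $|V_\rho|\lesssim a/\tau_*=r^2=o(s^2)$ in the second. The claim is proved.

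The claim applies to $H_j=\partial_tG=-\tau^2\partial_t\sigma+\Re(\partial_t\kappa\,w^{n+1})+\partial_tR$, because $s^2\tau_*^2=\vartheta a\le a$ and $sr^{n+1}\lesssim a$. This proves (d).

Let $\mathcal E$ be the generator of the dilations $(c,\rho)\mapsto(\e^\theta c,\e^{2\theta}\rho)$. The claim also applies to $H_j=\mathcal EG$, by the same bounds and $|\rho|\tau_*\leq a$. With the resulting $V$ and $\beta$,
\[
(\mathcal E+V)(G+E_0)=\beta+\mathcal EE_0+VE_0\quad\text{in }\A .
\]
By \eqref{E:E0}, $\mathcal EE_0=2\rho+2Q(c)+O(\eps^3)\gtrsim\eps^2$ on $\Omega_\delta$. On the other hand, $|VE_0|\lesssim s|V_c|+|V_\rho|=o(\eps^2)$ and $|\beta|\lesssim\tau_*r^2=o(\eps^2)$. So the right-hand side is a nonzero constant. Hence $1$ is among the derivatives of $G+E_0$ in $\A$, and (e) follows from (d).

\subsection{Proof of Proposition~\ref{P:key} in the third domain}

Here $q\in\Sigma^+$, so (c) is trivial and (e) is void. The origin is a critical point with value $0$. By Lemma~\ref{L:apriori}, it is the only optimal point. Let $\sigma_0=\sigma(0,q)$, which is comparable to $s^2$. Eliminating $\tau$ gives the germ
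\[
\frac{|w|^4}{4\sigma_0}+\Re(c_4w^4)+O(|w|^5).
\]
It is of quartic type because $4\sigma_0|c_4|<1$. This proves (a) and (b).

Let $k$ be the least index with $c_k\neq0$, so that $4\leq k\leq n$. By Lemma~\ref{L:third}, $\A$ is spanned by $1,\tau,\tau^2$ and the functions $\Re w^l,\Im w^l$ with $1\le l<k$. The same lemma shows that the ideals $(w)^{k+1}$ and $\tau^2(w)+(\tau^3)$ vanish in $\A$, and that $\Re(c_kw^k)=-4\sigma_0\tau^2/k$. Modulo $\tau^2$, the derivatives of $G$ with respect to $\Re c_l$, $\Im c_l$ and $\rho$ are therefore $\Re w^l$, $-\Im w^l$ and $-\tau$. Moreover, in $\A$,
\[
\mathcal EG=-\Big(\frac{4\sigma_0}k+2\sigma_0+O(s^3)\Big)\tau^2,\qquad\partial_tG=-\partial_t\sigma(0,q)\,\tau^2=O(s^2)\tau^2 .
\]
This proves (d), with $V$ a bounded multiple of $\mathcal E$. The proof of Proposition~\ref{P:key} is complete.\qed

\section{Stability of the cut locus}\label{S:stab}

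\subsection{Equivalence of admissible families}

\begin{proposition}\label{P:homotopy}
Let $G_0,G_1$ be admissible, with $U$ and $\delta$ as in Proposition~\ref{P:key}. There is a germ of homeomorphism $\Psi$ of $(\C^n\times\R,0)$ that is a diffeomorphism outside the origin and preserves $\Omega_\delta$, with the following properties. For $q\in\Omega_\delta$, the optimal points of $G_0(\cdot\,;q)$ and of $G_1(\cdot\,;\Psi(q))$ correspond with their types. The function $D_1\circ\Psi-D_0$ is smooth on $\Omega_\delta$.
\end{proposition}

\begin{proof}
The function $D_t(q)$ is continuous on $[0,1]\times\Omega_\delta$. It is lower semicontinuous because $U$ is compact. It is upper semicontinuous because each optimal point is interior to $U$ and is a strict local minimum after eliminating nondegenerate variables, so that it persists. Consequently, the optimal points for parameters near a given $(t,q)$ lie near those for $(t,q)$. In particular the regular parameters form an open set, on which $D$ is smooth.

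We look for a smooth vector field $V(t,q)$ on the parameter space and a smooth function $\beta(t,q)$ such that, near each optimal point,
\begin{equation}\label{E:homological}
\partial_tG+VG+YG=\beta
\end{equation}
for some smooth vector field $Y$ in the variables $(w,\tau)$, depending on $(t,q)$. On the regular set, $V=0$ and $\beta=\partial_tD$ is a solution.

Let $(t_*,q_*)$ be singular. Take the germs of functions of $(w,\tau,t,q)$ at its optimal points, modulo the derivatives of $G$ in $(w,\tau)$. They form a module over the germs of functions of $(t,q)$, whose quotient by the maximal ideal $\m_*$ of $(t_*,q_*)$ is $\A(t_*,q_*)$. By Proposition~\ref{P:key}(d) and the Malgrange preparation theorem \cite{GG}, this module is generated by $1$ and the derivatives of $G$ in $q$. Also by (d), there are a constant vector $V_*$ with $|V_*|\leq C|q_*|$ and a constant $\beta_*$ such that $\partial_tG+V_*G-\beta_*$ vanishes in $\A(t_*,q_*)$. This element is then a combination of the generators with coefficients in $\m_*$. We obtain a solution of \eqref{E:homological} near $(t_*,q_*)$ with $V(t_*,q_*)=V_*$. On a smaller neighborhood, $|V|\leq2C|q|$.

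By Proposition~\ref{P:key}(c), the singular parameters near the origin lie in $\Omega_{\delta/2}$, and we take their neighborhoods inside $\Omega_{\delta/2}$. Equation \eqref{E:homological} is affine in $(V,Y,\beta)$, so the local solutions can be patched by a partition of unity in $(t,q)$. Extending by zero, we get a smooth field $V$ on a punctured ball. It satisfies $|V|\leq2C|q|$, and its support is contained in $\Omega_\delta$. Its flow from $t=0$ to $t=1$ is therefore defined near the origin and preserves $\Omega_\delta$. The time one map $\Psi$ satisfies $\e^{-2C}|q|\leq|\Psi(q)|\leq\e^{2C}|q|$, so it extends to a homeomorphism fixing the origin.

Let $q(t)$ be a trajectory in $\Omega_\delta$, and fix $t_*$. For $t$ near $t_*$, the flow of $\partial_t+V+Y$ maps neighborhoods of the optimal points at time $t_*$ diffeomorphically to open sets at time $t$. By \eqref{E:homological}, it changes $G$ only by adding the constant $\int_{t_*}^t\beta$. Choose these neighborhoods so that they contain no other critical point. The optimal points at time $t$ lie in their images, so they are exactly the transported points. Thus the list of types is locally constant along the trajectory, and $\frac{\diff}{\diff t}D_t(q(t))=\beta(t,q(t))$. The proposition follows.
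\end{proof}

\subsection{Proof of Theorem~\ref{T:model}}

Let $G_0$ be the model family, and let $G_1$ be the family of Proposition~\ref{P:nf}. By Propositions~\ref{P:nf} and \ref{P:homotopy}, it remains only to show that near the origin $\K_n$ is the singular set of $G_0$ in $\Omega_\delta$, and that $\mathcal D_n=D_0$ on $\Omega_\delta$.

Let $w$ be a minimum point of $F_n(\cdot\,;q)$ on the disc. Comparing with $w=0$ gives $(|w|^2-\rho)^2\leq\rho^2+O(s^3|w|)$, hence $|w|\lesssim\eps$. So $w$ is interior, and it gives a critical point of $G_0$ with the same value and type. Conversely, every critical value of $G_0$ in $U$ is a value of $F_n$ on the disc. For $q\in\Omega_\delta$, the least of them is $O(a)$, as shown in Section~\ref{S:pert}. By the last assertion of Lemma~\ref{L:apriori}, the minimum points of $F_n$ then give critical points in $U$ when $\delta$ is small. So they are exactly the optimal points.

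Now let $q\to0$ outside $\Omega_\delta$, with $(c/\eps,\rho/\eps^2)\to(\hat c,\hat\rho)$. Then $\hat c_1\neq0$ or $\hat\rho<0$, and
\[
\eps^{-4}s^2F_n(\eps v;q)\longrightarrow(|v|^2-\hat\rho)^2+|\hat c|^2\Re(\hat c_1v)\qquad\text{in }C^\infty_{\rm loc}.
\]
By Lemma~\ref{L:quartic}, the limit has a unique minimum point, which is nondegenerate. Hence $q\notin\K_n$ eventually.\qed

\subsection{Proof of Theorem~\ref{T:sing}}

Let $\Sigma$ be the union of $\Sigma^+$ and its analogue in the opposite chart. Propositions~\ref{P:nf} and \ref{P:key}(b) give (iii) and \eqref{E:bound}. Outside the cut locus, \eqref{E:localform} says that $d^2(q_0,\cdot)$ is smooth with nonzero differential, which is standard.

Let $q_*\in\Cut^+\setminus\Sigma$. By the versality theorem for $A_{2k-1}$ \cite{AGV}, near the $i$-th optimal point there is a change of the variables $(w,\tau)$, depending on $q$, that brings $G+E_0$ to the form
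\[
d^2(q_0,q_*)+y^{2k_i}+\sum_{l=0}^{2k_i-2}a_{il}(q)y^l+(\text{nondegenerate quadratic form}),\qquad a_{il}(q_*)=0 .
\]
The class of $V(G+E_0)$ in $\A$ is $\big(\sum_l\diff a_{il}(V)y^l\big)_i$. By Proposition~\ref{P:key}(e), the $\diff a_{il}$ are independent. This proves \eqref{E:localform}. The nearby points with the same list of types are given by $a_{il}=0$ for $l\geq1$ and $a_{10}=\dots=a_{m0}$, which gives the codimension in (ii).

It remains to show that every list occurs, and by Theorem~\ref{T:model} we may work in the model. Choose distinct angles $\theta_1,\dots,\theta_m$. The trigonometric polynomial
\[
(2+\cos\theta)^{n+1-\sum k_i}\prod_{i=1}^m\big(1-\cos(\theta-\theta_i)\big)^{k_i}
\]
has degree $n+1$ and minimum points of the required types. After a rotation, a positive rescaling and the addition of a constant, it equals $T_{\gamma^0}$ for some $\gamma^0\in\C^n$, where
\[
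T_\gamma(\theta)=\Re\Big(\sum_{k=1}^n\gamma_k\e^{ik\theta}+\e^{i(n+1)\theta}\Big).
\]
Take $c_k=\gamma_k\rho^{(n+3-k)/2}$ and let $\rho\to0^+$. This is the first domain, with $r=\sqrt\rho$. After division by $\rho^{(n+3)/2}$, the reduced functions $f_{\rho,\gamma}(\theta)$ converge to $T_\gamma(\theta)$, smoothly in $(\theta,\gamma)$. Consider the equations
\[
f_{\rho,\gamma}(\theta_i)=\beta,\qquad f_{\rho,\gamma}^{(l)}(\theta_i)=0\quad(1\leq l\leq2k_i-1,\ 1\le i\le m)
\]
in the unknowns $(\theta_i,\beta,\gamma)$. In the limit they have a solution with $\gamma=\gamma^0$, at which their differential is onto. Indeed, $(\beta,\gamma)$ controls the derivatives of order at most $2k_i-2$, by Hermite interpolation, and $\theta_i$ controls the one of order $2k_i-1$. So they have a nearby solution for all small $\rho$. Since $f_{\rho,\gamma}^{(2k_i)}>0$ near $\theta_i$, and $T_{\gamma^0}$ has no other minimum point, the $\theta_i$ are exactly the minimum points of $f_{\rho,\gamma}$.\qed

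\subsection{Proof of Theorem~\ref{T:heat}}

We use Molchanov's method, in the form proved in \cite{BBN12} (see also \cite{NS}). Let $q\neq q_0$, and assume that no subarc of a minimizer from $q_0$ to $q$ is abnormal, as is always the case here. Let $\mathcal N$ be a small neighborhood of the set of midpoints of these minimizers. Then $\mathsf h=\frac12\big(d^2(q_0,\cdot)+d^2(\cdot,q)\big)$ is smooth on $\mathcal N$, it attains its minimum $d^2(q_0,q)/4$ exactly at the midpoints, and
\[
p_t(q_0,q)\sim t^{-(2n+1)}\int_{\mathcal N}\e^{-\mathsf h/t}\diff\omega
\]
for some smooth positive density $\diff\omega$.

The function $4\mathsf h$ is obtained by minimizing the energy among curves with prescribed midpoint. This minimization is nondegenerate, since the two halves of a minimizer are not conjugate. So $4\mathsf h$ has, at the midpoint of a minimizer, the type of that minimizer. By Laplace's method, a minimizer of type $A_{2k-1}$ contributes to the integral a positive multiple of $t^{n+1/(2k)}\e^{-d^2/4t}$. A minimizer of quartic type contributes a positive multiple of $t^{(2n-1)/2+1/2}\e^{-d^2/4t}$. Hence $\nu=n+1-1/(2\max k_i)$ outside $\Sigma$, and $\nu=n+1$ on $\Sigma$. Theorem~\ref{T:sing} gives the set of values.\qed

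\appendix

\section{Computational lemmas}

\subsection{A nondegenerate metric}

\begin{lemma}\label{L:example}
Let $1=b_1>b_2\geq\dots\geq b_n>0$. For all small $\eta\neq0$, the origin is nondegenerate for the metric
\[
g_\eta=\big(1+\eta\Re x_1^{n+1}\big)|\diff x|^2+\eta\sum_{k=2}^n\Re\big(x_1^{k-1}\diff x_1\diff x_k\big).
\]
\end{lemma}

\begin{proof}
The metric has the same expression in the opposite chart, so one chart is enough. We have $S=S_0+\eta S_1+O(\eta^2)$. Here $S_0$ is the quadratic part of \eqref{E:S}, and $S_1$ is the $\eta$-derivative of the energy, evaluated on the control $u(w,X,h)$ of the constant metric. For $X_1=0$ and $h=1$, this control is
\[
u_1=w\e^{2\pi it},\qquad u_k=X_k\frac{2\pi ib_k\,\e^{2\pi ib_kt}}{\e^{2\pi ib_k}-1}\quad(k\geq2),\qquad\text{so that }\ x_1=w\,\frac{\e^{2\pi it}-1}{2\pi i}.
\]
Expanding the powers of $x_1$ and integrating, we get for $X_1=0$
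\[
S_1(w,X,1)=|w|^2\Re(\alpha_0w^{n+1})+\sum_{k=2}^n\Re(\alpha_kw^kX_k)+O(|X|^2),
\]
with
\[
\alpha_0=(-2\pi i)^{-n-1},\qquad\alpha_k=(-2\pi i)^{1-k}\frac{b_k\,(k-1)!}{(b_k+1)\cdots(b_k+k)} .
\]
All these numbers are nonzero. On $\{\tau=0\}$ we have $\partial_Z\mathcal G=h=1+\eta\Re(\alpha_0w^{n+1})+O(\eta^2)$. Therefore $L_1=2\diff\bar X_1+O(\eta)$ and $L_k=O(\eta)$ for $k\geq2$. On the subspace $\{X_1=0\}$,
\[
L_k=\eta\alpha_k\diff X_k+O(\eta^2)\quad(2\leq k\leq n),\qquad L_{n+1}=\eta\alpha_0\diff Z+O(\eta^2).
\]
The two forms in \eqref{E:nondeg} thus have nonzero leading terms, of orders $\eta^{2n-2}$ and $\eta^{2n-1}$.
\end{proof}

\subsection{On the second domain}

\begin{lemma}\label{L:quartic}
Let $\Gamma=\lambda(|v|^2-\hat\rho)-\hat\sigma\lambda^2+\Re\hat p(v)$, where $\hat\sigma>0$, $\hat p(0)=0$ and $\hat p$ has degree $\ell\leq3$. Assume $\hat\rho<0$ if $\hat p=0$. Let $f=\max_\lambda\Gamma$. If $\ell\leq1$, then $f$ has a unique minimum point, which is nondegenerate. If $\ell\geq2$, then $f$ has finitely many minimum points, of types $A_{2k_i-1}$ with $\sum k_i\leq\ell+1$. In that case the direct sum of the local algebras of $\Gamma$ at these points is spanned by $1$, $\lambda$, and $\Re v^k,\Im v^k$ for $1\leq k<\ell$.
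\end{lemma}

\begin{proof}
The case $\ell=0$ is clear. If $\hat p=cv$ with $c\neq0$, the minimum points lie on the ray where $cv<0$. Along this ray, $f=(\varrho^2-\hat\rho)^2/4\hat\sigma-|c|\varrho$ has a unique critical point $\varrho>0$, which is nondegenerate. The second derivative in the angular direction is also positive.

Let $\ell\in\{2,3\}$, and let $c$ be the leading coefficient of $\hat p$. In the quotient $\mathcal B$ of $\C[v,\bar v,\lambda]$ by the derivatives of $\Gamma$, we have
\[
v\bar v=\hat\rho+2\hat\sigma\lambda,\qquad2\lambda v=-\overline{\hat p'(v)},\qquad2\lambda\bar v=-\hat p'(v).
\]
Let $W\subset\mathcal B$ be spanned by $1$, $\lambda$, and $v^k,\bar v^k$ for $1\le k<\ell$. Let $W'=W+\C\lambda^2$. The relations give $v\hat p'(v)=-2\hat\rho\lambda-4\hat\sigma\lambda^2$ and its conjugate, so
\begin{equation}\label{E:top}
\ell\,cv^\ell\equiv\ell\,\bar c\bar v^\ell\equiv-4\hat\sigma\lambda^2\pmod W .
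\end{equation}
The elements $v$, $v\lambda$, $v\bar v$ and $v\bar v^2=\hat\rho\bar v+2\hat\sigma\lambda\bar v$ lie in $W$. With \eqref{E:top}, this gives $vW\subset W'$, and likewise $\bar vW\subset W'$. Next, $v\lambda^2=-\lambda\overline{\hat p'(v)}/2$ is a combination of $\lambda$, $\lambda\bar v$ and $\bar v(\lambda\bar v)$, so it lies in $W'$. The same holds for $\bar v\lambda^2$. Thus $W'$ contains $1$ and is stable under multiplication by $v$ and $\bar v$, which generate $\mathcal B$. Hence $\mathcal B=W'$ and $\dim\mathcal B\leq2\ell+1$. The critical points of $f$ are therefore isolated, with total multiplicity at most $2\ell+1$, and $\mathcal B$ maps onto the direct sum of their complexified local algebras.

Suppose that the Hessian of $f$ vanishes at a minimum point $v_0$. Then the cubic term vanishes too, and $f-\min f=|v-v_0|^4/4\hat\sigma$. Since $f$ contains no monomial $v^2\bar v$, this forces $v_0=0$, and then $\hat p=0$, which is excluded. So the $m$ minimum points have corank at most one, and types $A_{2k_i-1}$.

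The gradient of $f$ has degree $1$ at infinity and index $1$ at each minimum point. The indices of the other critical points add up to $1-m$, so their total multiplicity is at least $m-1$. Hence $\sum(2k_i-1)+m-1\leq2\ell+1$, that is, $\sum k_i\leq\ell+1$.

Finally, a germ of type $A_{2k-1}$ equals its critical value in its local algebra. So $\Gamma=\min f$ in the direct sum of the local algebras at the minimum points. By the relations and \eqref{E:top},
\[
\Gamma=\hat\sigma\lambda^2+\Re\hat p(v)\equiv(1-4/\ell)\,\hat\sigma\lambda^2\pmod W .
\]
As $\ell\neq4$, the class of $\lambda^2$ in this direct sum lies in the image of $W$. So $W$ spans it.
\end{proof}

\subsection{On the third domain}

\begin{lemma}\label{L:third}
Let $G$ be admissible and let $q\in\Sigma^+$ be small. Let $k\in\{4,\dots,n\}$ be the least index with $c_k\neq0$, and put $\sigma_0=\sigma(0,q)$. Let $\m$ be the maximal ideal of the complexified local algebra of $G(\cdot\,;q)$ at the origin. Then
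\[
\m^{k+1}=0,\qquad\tau^2\in\m^k,\qquad c_kw^k=\bar c_k\bar w^k=-\frac{4\sigma_0}k\tau^2,
\]
and the algebra is spanned by $1$, $\tau$, $\tau^2$, and $w^l,\bar w^l$ for $1\leq l<k$.
\end{lemma}

\begin{proof}
Modulo $(w)^{k+1}+\tau^2(w)$, we have $G=\tau|w|^2-\tau^2\sigma+\Re(c_kw^k)$. The relation $\partial_\tau G=0$ gives
\[
w\bar w\in\tau(2\sigma_0+\m)+(w)^{k+1}.
\]
So $\m$ is generated by $w$ and $\bar w$, and $\tau^2\in\tau w\,\m+\m^{k+1}$. The relation $\partial_{\bar w}G=0$ then gives
\begin{equation}\label{E:mixed}
\tau w\equiv-\tfrac k2\,\bar c_k\bar w^{k-1},\qquad w^2\bar w\equiv-k\sigma_0\,\bar c_k\bar w^{k-1}\pmod{\m^k},
\end{equation}
together with the conjugate relations. Multiply the first one by $\bar w$ and its conjugate by $w$. We get $\tau^2\in\m^k$ and
\begin{equation}\label{E:socle}
c_kw^k\equiv\bar c_k\bar w^k\equiv-\tfrac2k\tau w\bar w\equiv-\tfrac{4\sigma_0}k\tau^2\pmod{\m^{k+1}}.
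\end{equation}

Call a monomial in $(w,\bar w)$ \emph{mixed} if it involves both variables. A mixed monomial of degree $l\geq3$ is divisible by $w^2\bar w$ or $w\bar w^2$. By \eqref{E:mixed}, it is congruent modulo $\m^{l+1}$ to $\gamma$ times a monomial of degree $l$. Here $\gamma=0$ if $k\geq5$, and $|\gamma|=4\sigma_0|c_4|<1$ if $k=4$. Iterating, we either reach $w^l$ or $\bar w^l$, or enter a cycle, whose monomials must lie in $\m^{l+1}$. So $\m^l/\m^{l+1}$ is spanned by $w^l$ and $\bar w^l$ for $l\geq3$.

By \eqref{E:socle}, $w^{k+1}$ and $\bar w^{k+1}$ are congruent modulo $\m^{k+2}$ to mixed monomials, multiplied by numbers of modulus one. In degree $k+1$ the iteration therefore never stops, and $\m^{k+1}=\m^{k+2}$. By Nakayama's lemma, $\m^{k+1}=0$. The spanning statement follows from \eqref{E:socle}, because $\m^2/\m^3$ is spanned by $w^2$, $\bar w^2$ and $\tau$.
\end{proof}

\end{document}
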